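\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\op}[1]{\mbox{\textit{#1}}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Col}{\operatorname{Col}}

\title{Small Choice Dictionaries with Many Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A choice dictionary with $c$ colors keeps a color for each of $n$ positions, allows the colors to be read and changed, and produces on request some position of a given color. For every $c=2^f$ bounded by a polynomial in the word length $w$, we describe a deterministic choice dictionary that occupies only $nf+1$ bits, provided that $n$ exceeds a suitable polynomial in $w$. Initialization and queries take constant worst-case time, and color changes take constant amortized time. Constant time was previously known with $nf+1$ bits only for constant $c$, and with $O((\log n)^2)$ additional bits only for $c=o(\sqrt{\log n})$.

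We also prove that the new range of $c$ cannot be extended. In the cell-probe model, constant amortized time with $n\log_2 c+n/w$ bits forces $c=w^{O(1)}$, even if randomization is allowed.

\smallskip\noindent
\textbf{Keywords.} Data structures, space efficiency, choice dictionaries, wavelet trees, cell-probe lower bounds.
\end{abstract}

\section{Introduction}

An algorithm that is short of working memory may be able to afford a small state for every item that it processes, but no lists of the items that are in each state. It must then find an item in a given state with no more information than the states themselves. The data type that captures this task is due to Hagerup and Kammer~\cite{HagK16}.

\begin{definition}
A \emph{$c$-color choice dictionary} with universe size $n$ maintains a color in $\{0,\ldots,c-1\}$, initially $0$, for each position in $\{1,\ldots,n\}$. Its operations are the following.
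\begin{description}
\item[\normalfont$\op{color}(\ell)$:] Reports the color of position $\ell$.
\item[\normalfont$\op{setcolor}(j,\ell)$:] Gives position $\ell$ the color $j$.
\item[\normalfont$\op{choice}(j)$:] Reports some position of color $j$, or $0$ if there is none.
\end{description}
\end{definition}

We assume that $c\ge2$, take logarithms to base 2 and write $x^+$ for $\max\{x,0\}$. The number of bits used in excess of $n\log c$ is the \emph{redundancy}.

We work on a word RAM with $w\ge\log n$ bits per word and constant-time arithmetic (including multiplication and division), shifts and bitwise operations. As for fusion trees~\cite{FreW93}, the program may use $O(1)$ word constants that depend only on $w$. No lookup tables are used. Space is measured as in~\cite{Hag18}. The dictionary is \emph{externally sized}, i.e., the caller supplies $n$ and $c$. Space bounds refer to the times between operations, and memory needed only during an operation is called \emph{transient}.

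For $c=2^f$, Hagerup~\cite{Hag18} obtained a choice dictionary of $nf+1$ bits with constant-time initialization. If $cf=O(w)$, it executes \op{color} in $O(cf)$ time and the two other operations in $O(cf^2)$ time. Kammer and Sajenko~\cite{KamS18} gave a simpler structure of the same size that also needs only constant time for constant $c$. The extra bit is unavoidable for $w=o(n)$ (see~\cite{Hag18}): with $nf$ bits every coloring would have a unique representation, and the initialization would have to write all of it. The largest range of $c$ for which constant time has been achieved with very small redundancy is, to our knowledge, that of a later structure of Hagerup~\cite{Hag19}. It has constant amortized operation times and redundancy $O((\log n)^2)$ for $c=O((\log n)^{1/2}(\log\log n)^{-3/2})$.

We determine for which powers of 2 constant amortized time is possible. Theorem~\ref{thm:main} achieves it with $nf+1$ bits for all $c=2^f=w^{O(1)}$. Theorem~\ref{thm:lower} excludes it for all $c=w^{\omega(1)}$, even with redundancy $n/w$. Thus for $w=\Theta(\log n)$, a single extra bit suffices for every polylogarithmic power of 2, whereas $n/w$ extra bits do not suffice for a superpolylogarithmic number of colors.

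The lower bound holds for general $c$, but the upper bound has limitations. It needs $c$ to be a power of 2 and $n$ to exceed a polynomial in $w$, its time bound for \op{setcolor} is amortized, and it provides no iteration. In these respects it does not subsume~\cite{Hag18,Hag19}. We do not know whether worst-case updates or general values of $c$ can be had in the full range.

The construction cuts each color into $O(1)$ digits and routes the positions through a network according to these digits, much as in a multiary wavelet tree~\cite{GroGV03,FerMMN07}. Static wavelet trees reach constant time for $c=w^{O(1)}$ with $o(n)$ bits of counters~\cite{BelN15}, but we cannot afford counters. The main new ingredient is a \emph{rigid} routing rule that needs none. It keeps every part of the network at a fixed size and reroutes only $O(1)$ elements per update. It may send elements to the wrong place, but only where digits are unevenly distributed. When this has happened too often, we switch to an \emph{elastic} rule, and compressing the uneven parts pays for all necessary bookkeeping.

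The idea of letting scarce colors pay for pointers comes from~\cite{HagK16,Hag18}, and amortized switching between a plain and a compact representation appears in~\cite{Hag18b}. Lemma~\ref{lem:vacant} is a variant of the in-place chain technique of Katoh and Goto~\cite{KatG17} in the form given in~\cite{Hag18}. Lemma~\ref{lem:tags} is related in spirit to the light-path technique of~\cite{HagK16}. The lower bound builds on the cell-deletion method of Golynski~\cite{Gol09}.

Section~\ref{sec:tools} collects tools. Section~\ref{sec:small} treats universes of size polynomial in $w$, Section~\ref{sec:main} combines these into the complete dictionary, and Section~\ref{sec:lower} proves the lower bound.

\section{Tools}
\label{sec:tools}

Until the end of Section~\ref{sec:main}, $c=2^f\le w^\gamma$ for a constant $\gamma$. Hidden constants may depend on $\gamma$, the symbols $o$ and $\omega$ refer to $w\to\infty$, and $w$ is assumed to be sufficiently large. Let $s=2^\sigma$ be the largest power of 2 with $s^A\le w$, for an absolute constant $A$ chosen below. Numbers bounded by $w^{O(1)}$ then have $O(\sigma)$ bits. Take
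\[
g=s^{16},\qquad H=g^4,\qquad L=gH,\qquad z=g^2s^4 .
\]
A color is split into $h=\lceil f/\sigma\rceil=O(1)$ \emph{digits}. The $i$th digit has $f_i\in\{\lfloor f/h\rfloor,\lceil f/h\rceil\}$ bits, so its radix $t_i=2^{f_i}$ satisfies $2\le t_i\le s$. Put $R=L\lceil f/h\rceil$.

\subsection{Computing within a Word}

Call a function \emph{local} if it is computed by a constant-depth circuit of unweighted threshold gates and negations whose size is polynomial in $s$, with a degree independent of $\gamma$. On inputs of size polynomial in $s$, this includes counting, adding, comparing, sorting, indexing and concatenating fields of variable length (see~\cite{ChaSV84}). It also includes trying polynomially many candidates and keeping the first that passes a local test. We use a fixed collection of local functions, with parameters such as $f_i$ passed as arguments. Choose $A$ so large that their circuits have size $O(w^{1/3})$. The next lemma uses standard word parallelism.

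\begin{lemma}
\label{lem:local}
These functions can be evaluated in constant time.
\end{lemma}

\begin{proof}
Make the circuit layered, with $m=O(w^{1/3})$ bits per layer, and eliminate negations by carrying along the complement of every bit. Let $x_0,\ldots,x_{m-1}$ be the packed bits of a layer and let $F=2m$. Multiplication by $\sum_{i<m}2^{(F-1)i}$ and masking yield $\sum_ix_i2^{Fi}$. Let $a_{k,i}\in\{0,1\}$ indicate whether $x_i$ feeds gate $k$. After a multiplication by $\sum_{k,i}a_{k,i}2^{F(2mk+m-1-i)}$, the $F$-bit field numbered $2mk+m-1$ holds $\sum_ia_{k,i}x_i$. One addition and one mask compare all these sums with their thresholds and leave the results $2mF$ bits apart. Multiplication by $\sum_{k<m}2^{(2mF-1)k}$, a shift and a mask pack them again. All numbers involved have $O(m^3)$ bits.
\end{proof}

\subsection{Arrays with Vacancies}

\begin{lemma}
\label{lem:vacant}
Consider $N$ cells of $b$ bits each, where $2p<b=O(w)$ and $p=\lceil\log(N+1)\rceil$. Each index in $\{1,\ldots,N\}$ is either \emph{vacant} or \emph{occupied} by a $b$-bit value. Using only the cells and the number $\mu$ of vacant indices, we can, in constant time, inspect or change the status and value of an index and find an index of a given status. Moreover:
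\begin{itemize}
\item[(a)] If $\mu=0$, cell $k$ holds the value of $k$, for all $k$. If $\mu=N$, the cells may have arbitrary contents.
\item[(b)] The last $b-2p$ bits of cell $k$ are free for other uses as long as $k\le\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Call $k$ \emph{left} if $k\le\mu$ and \emph{right} otherwise. The first $p$ bits of a cell are its \emph{link}. A left and a right index are \emph{mates} if their links name each other. The vacant indices are the left ones without a mate and the right ones with a mate. An occupied right index keeps its value in its own cell. An occupied left index keeps $p$ bits of its value behind its own link and the rest behind the link of its mate. If $\mu>0$, then $1$ or its mate is vacant, and if $\mu<N$, then $N$ or its mate is occupied.

A change of the status of $k$ changes $\mu$ by 1, so that one index $k'$ changes sides. Let $I$ consist of $k$, $k'$ and their mates. Read the values of the indices in $I$ and update $\mu$. There are as many occupied left as vacant right indices. Outside of $I$ these are still paired, so inside $I$ we can pair them arbitrarily. Write the links and values of $I$ accordingly, giving unpaired left indices the link $0$. Whenever a value is written to an occupied right cell, that cell may acquire a mate by accident. If so, set the link of this mate to $0$.
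\end{proof}

\subsection{Compressing Uneven Strings}

For $x\ge0$ and $y>0$, let $G_k(x,y)=x(\log(x/y)-k)^+$, and let $G_k(0,\cdot)=0$. This function is nondecreasing in $x$. By the log-sum inequality it is subadditive:
\[
G_k(x+x',y+y')\le G_k(x,y)+G_k(x',y').
\]
Consider a string $Z$ of $m$ digits of radix $t=2^\varphi\le s$ in which the digit $b$ occurs $n_b$ times. Its \emph{spread} is $\Delta(Z)=\max_bn_b-\min_bn_b$, and its \emph{weight} is $\wt(Z)=\sum_bG_3(n_b,m/t)$.

\begin{lemma}
\label{lem:code}
For an absolute constant $a_0>0$, there is a self-delimiting code with local encoding and decoding that represents every such string $Z$ with $m\le3L$ in at most
\[
m\varphi-\max\{a_0\Delta(Z)^2/(L\sigma),\ \wt(Z)\}+O(s\sigma)
\]
bits.
\end{lemma}

\begin{proof}
We record the numbers $n_b$ and use the shorter of two codes.

For the first code, rename the digits so that $n_0-n_1=\Delta=\Delta(Z)$. Let $u=\lceil\log(3L)\rceil$, and let $\lambda$ be the largest power of 2 bounded by $\Delta^2/(12Lu)$. If this bound is below 1, the plain string will do. A random affine map on $\mathrm{GF}(2^u)$, truncated to $\log\lambda$ bits, distributes the positions over $\lambda$ parts in a pairwise independent way. In each part, the number of 0s minus the number of 1s has mean $\Delta/\lambda$ and variance at most $3L/\lambda$. Call the part \emph{bad} if this difference is not positive. By Chebyshev's inequality, this happens with probability at most $3L\lambda/\Delta^2\le1/(4u)$.

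Record the first map with at most $\lambda/(4u)$ bad parts, and list these parts in at most $\lambda/4$ bits. In every other part, interchange 0 and 1 if necessary to make the first of these digits a 0. Write down the upper $\varphi-1$ bits of all digits, followed by their last bits, but omit the last bit of that first 0 in each part that is not bad. The decoder can locate the omitted bits, and the majority in a part tells it whether to undo an interchange. This saves $\lambda/2-O(\sigma)$ bits.

For the second code, remove from the string all digits $b$ with $n_b>8m/t$. For each of them, store the set of its positions in the Elias--Fano code~\cite{Eli74}: the lowest $\lfloor\log(m/n_b)\rfloor$ bits of each position in binary, and the gaps between the remaining parts in unary. This takes at most $n_b(\log(m/n_b)+3)$ bits instead of $n_b\varphi$ and so saves $G_3(n_b,m/t)$ bits.

There are only $O(L^2)$ affine maps to try, and all steps are local.
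\end{proof}

\subsection{Records and Strings}

The next two lemmas adapt standard methods: storage by size classes~\cite{Mun86}, and shallow B-trees with small pointers~\cite{HeM10,NavS14,BleHKLZ26}. A \emph{record} is a string of $O(R)$ bits with an address drawn from a range of size $w^{O(1)}$. Memory is handed out in \emph{pages} of $P=w^{O(1)}$ bits, where $R=o(P)$.

\begin{lemma}
\label{lem:store}
There is a \emph{store} in which a record can be read, written or deleted, and a fresh address obtained, in constant time and with $O(1)$ requests and releases of pages. The records can be listed in linear time. If $N$ pages are in use, $NP$ exceeds the total length of the records by $O(s\sigma)$ per record plus $O(R(P+N))$. If never more than $N'$ pages are in use, the store needs $O((N'+R)\sigma)$ further bits of bookkeeping, initially zero.
\end{lemma}

\begin{proof}
The addresses in use form a trie of degree $s$ and constant depth. Every trie node has pointers to its children and counts the records below each of them. The counts let us find a fresh address in a subtree reserved for this purpose. Prefix every \emph{item}, i.e., record or trie node, with its length and its path in the trie. Pack the items of each length into a stack of pages. This wastes $O(R)$ bits per page and at most one page for each of $O(R)$ lengths. The gap left by an item is filled with the top item of its stack, whose parent is found from the root and corrected. Pointers use logical page numbers, which a page table translates to locations.
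\end{proof}

\begin{lemma}
\label{lem:string}
A string of $m=w^{O(1)}$ digits of radix at most $s$ can be kept in the store so that access, rank, select, insertion and deletion take constant time. It is cut into at most $\max\{1,m/L\}$ \emph{chunks} of at most $3L$ digits, which may be stored in any local code of length $O(R)$. The remaining space is $O(s^2\sigma)$ bits per chunk.
\end{lemma}

\begin{proof}
Here rank counts the occurrences of a digit in a prefix, and select finds the occurrence of a given rank. Keep the chunk lengths between $L$ and $3L$ by splitting and merging, except that a sole chunk may be shorter. The chunks are the leaves of an $(s,2s)$-tree, which has constant height. For each of its children, an inner node stores the address and the number of occurrences of every digit below that child. An operation applies local functions to the records on one path and to $O(1)$ of their siblings.
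\end{proof}

\section{A Choice Dictionary for Small Universes}
\label{sec:small}

Define
\[
L_i=(g-i)H,\qquad q_i=L_{i+1}/t_i,\qquad d_i=H/t_i .
\]
Then $L/2\le L_i\le L$ for $i\le h+1$, and $L_i/t_i=q_i+d_i$. A \emph{segment} consists of $\Lambda_0=L_1\prod_{i=1}^ht_i(g-i-1)$ consecutive positions. Fix an integer $W=w^{O(1)}$ with $W\ge\max\{\Lambda_0,L^2,w\}$. Take $M=W^{10}$, and take $P=W^5$ as the page size.

A \emph{block} consists of a \emph{header} of between $W^8$ and $2W^8$ positions and a \emph{body} of between $M$ and $3M$ segments. Each of the two owns exactly $f$ bits of memory per position. This section deals with a single block, whose body has $\Lambda$ positions, called \emph{elements}.

\subsection{The Routing Network}
\label{subsec:network}

The network has levels $1,\ldots,h+1$, and every element appears once on each level. A \emph{node} on level $i$ is named by a string of $i-1$ symbols, the $k$th of which is a digit of radix $t_k$ or a star $*$. A node is a list of \emph{rows}, and a row is a sequence of elements. The \emph{nominal length} of a row on level $i$ is $L_i$. The single node on level 1 is the body, cut into rows of length $L_1$.

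Consider a node $\alpha$ on a level $i\le h$, and write $t,q,d$ for $t_i,q_i,d_i$. Its rows are grouped into \emph{teams} of $t$ consecutive rows. For each team and each digit $b$, the node $\alpha b$ has one row, the team's \emph{class row $b$}. For each group of $g-i-1$ consecutive rows of $\alpha$, the node $\alpha*$ has one row, their \emph{star row}. By the choice of $\Lambda_0$, all these groups are complete and no row mixes different segments.

A row $X$ on level $i$ is identified with the string of the $i$th digits of its elements, and $n_b(X)$ is the number of occurrences of $b$ in $X$. The row sends each of its elements to a class row or to its star row according to one of two rules.

\begin{description}
\item[The elastic rule.] For each $b$, the occurrences of $b$ with ranks $q+1,\ldots,q+2d$ go to the star row. All other occurrences of $b$ go to class row $b$.
\item[The rigid rule.] Let the team be $X_0,\ldots,X_{t-1}$, and let
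\[
k_{a,b}=\min\{q,\ n_b(X_a),\ n_a(X_b)\}.
\]
The first $k_{a,b}$ occurrences of $b$ in $X_a$ go to class row $b$. Of the remaining elements of $X_a$, the first $H$ (all, if there are fewer) go to the star row, and the others go to class row $a$.
\end{description}

The elements that one row sends to another form a \emph{piece}. A class piece keeps the order of its source and has nominal length $q$. A star piece is sorted stably by the $i$th digit and has nominal length $H$. A row on level $i+1$ is the concatenation of its pieces, in the order of their sources.

The \emph{deviation} of a row $X$ on a level $i\le h$ is
\[
\dev(X)=\sum_b\bigl(|n_b(X)-q-d|-d\bigr)^+ .
\]
We call $X$ \emph{balanced} if $\dev(X)=0$, i.e., if $q\le n_b(X)\le q+2d$ for all $b$. An \emph{edit} is the insertion or deletion of one element in a row.

\begin{lemma}
\label{lem:rules}
\begin{itemize}
\item[(a)] If all rows on level $i$ have nominal length and the rigid rule is used, the same is true on level $i+1$.
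\item[(b)] Under either rule, an edit changes the destination row of only $O(1)$ other elements. The elements that keep their destination also keep their relative order in it.
\item[(c)] If the rows of a team have nominal length and total deviation $\delta$, the two rules assign different destinations to $O(\delta)$ of its elements. If $\delta=0$, they agree.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $L_i-tq=H$, every star piece has length $H$. Class row $b$ receives
\[
\sum_ak_{a,b}+\Bigl(L_i-H-\sum_ak_{b,a}\Bigr)
\]
elements. This equals $L_{i+1}$ because $k_{a,b}=k_{b,a}$.

(b) Let the edit concern a digit $b$ in $X_a$. Under the elastic rule, the ranks of the occurrences of $b$ change by at most 1. Under the rigid rule, only $k_{a,b}=k_{b,a}$ can change, and by at most 1. So the sets of remaining elements of $X_a$ and $X_b$ change by $O(1)$ elements, and so do their first $H$ members. The claim about the order is immediate from the definition of pieces.

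(c) If $\delta=0$, both rules send the first $q$ occurrences of each digit to its class row and everything else to the star row. In a row with $n_b<q$, some digit occurs more than $q+d$ times, and we can replace one of its occurrences by $b$. If $n_b>q+2d$, we can replace a $b$ by a digit that occurs fewer than $q+d$ times. Either step lowers the deviation. Hence $2\delta$ edits suffice to balance the team, and (b) applies.
\end{proof}

The nodes on level $h+1$ are the \emph{leaves}. A leaf without stars is \emph{pure}, and its name is a color. A leaf with stars is \emph{compatible} with a color $j$ if its name agrees with $j$ outside of the stars. Under the elastic rule, the pure leaf $j$ contains only elements of color $j$, and all other such elements lie in the $2^h-1$ compatible leaves. The nominal length $\nu$ of a leaf is the total nominal length of its rows. Multiplying the fractions $q_i/L_i$ and $H/L_i$ along a path gives
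\begin{equation}
\label{eq:nominal}
\nu\ge\frac{\Lambda}{2c}\quad\text{for a pure leaf},\qquad
\nu\le\frac{\Lambda}{c}\Bigl(\frac{2s}{g}\Bigr)^k\quad\text{for a leaf with $k$ stars}.
\end{equation}

Each of the two representations below uses one rule on all levels. It stores the rows as digit strings and can follow an element one level down or up in constant time. Following an element down from level 1 yields its color, and following it up to level 1 yields its position.

A color change is carried out level by level. On reaching level $i$ we hold $O(1)$ deletions, given by old indices, and $O(1)$ insertions, given by new indices and the digits $i,\ldots,h$. We apply them to the rows of the level. By Lemma~\ref{lem:rules}(b), $O(1)$ other elements are rerouted. Under the rigid rule they are found by a local function of the team and the edits, and under the elastic rule by selecting the ranks near $q$ and $q+2d$. Their remaining digits are read from the lower levels, which are still unchanged. The old places of the deleted and rerouted elements and the new places of the inserted and rerouted elements are the edits for level $i+1$. Since $h=O(1)$, this comes to $O(1)$ edits in all. The same procedure carries out a single edit on level $i$ if levels $i,\ldots,h$ use the elastic rule.

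\subsection{The Rigid Representation}

In a \emph{rigid} block the header holds its own colors in binary, and the network uses the rigid rule. Every row on a level $i\le h$ is kept in a \emph{slot} of $L_if_i$ bits. The slots add up to exactly $\Lambda f$ bits. Moving down or up takes some index arithmetic and a local function of one team. We recode the slots, without adding a bit, so that unbalanced rows can be found.

\begin{lemma}
\label{lem:tags}
The slots of a segment, with arbitrary contents, can be recoded bijectively so that the slots of a team can be read and written in constant time and the following holds. There is a tree of constant depth over the teams of the segment in which every vertex has a \emph{tag}. The tag of the root has $z$ bits and is stored explicitly. Call a vertex \emph{alarmed} if its tag is zero.
\begin{itemize}
\item[(a)] A team with an unbalanced row is alarmed, and so is the parent of an alarmed vertex. The alarmed vertices can be listed in constant time each.
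\item[(b)] Below an alarmed vertex we can find in constant time a \emph{witness}, i.e., a row that is unbalanced or begins with $z$ zero bits.
\end{itemize}
\end{lemma}

\begin{proof}
Take a tree of degree at most $s$ and height $\eta=O(1)$ whose vertices of height 0 are the teams of all levels. Tags at height $k$ have $z_k=z+2s(\eta-k)$ bits. The \emph{input} $x$ of a team is the concatenation of its slots, and that of another vertex is the concatenation of its children's tags. Let $\mathcal A$ be the set of inputs that contain an unbalanced row or a zero tag, respectively. Let $\mathcal Z$ be the set of inputs that begin with $z_k$ zeros. We construct a local injection
\[
\iota:\mathcal A\setminus\mathcal Z\to\mathcal Z\setminus\mathcal A
\]
with a local inverse.

At a height $k\ge1$, let the first $z_k$ bits of $\iota(x)$ be 0, and let the last bit of each child's field be 1. Since $z_{k-1}\ge z_k+s+\sigma$, the other bits can hold the number of the first zero tag in $x$ together with all other tags.

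At a team, the first unbalanced row has spread greater than $d\ge H/s$. Lemma~\ref{lem:code} therefore shortens it by $\Omega(g^3/(s^2\sigma))=\omega(z)$ bits. So $x$ can be described by a string of the same length whose first $z_0+O(\sigma)$ bits are unused. Form the exclusive or of this string with a mask of pairwise independent uniform digits, given by a seed of $O(\sigma)$ bits. Each of the at most $s^2$ digit counts in the rows of the result has mean $q+d$ and variance at most $L$. Since $s^2\cdot4L/d^2<1$, some seed brings all of them within $d/2$ of their mean. Take the first such seed, and overwrite the unused prefix with $z_0$ zeros and the seed. This changes at most $d/2$ digits, so the result $\iota(x)$ consists of balanced rows.

Let $\pi$ be the involution that interchanges $x$ and $\iota(x)$ for all $x\in\mathcal A\setminus\mathcal Z$ and fixes everything else. It is local, because membership in the image of $\iota$ can be tested by decoding and encoding again. The first $z_k$ bits of $\pi(x)$ are the tag of the vertex, and only the other bits are stored at the vertex. A team is read by decoding along the path from the root, and written by encoding back along it.

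Part (a) holds because $\pi(\mathcal A)\subseteq\mathcal Z$. For (b), suppose only that the tag of a vertex begins with $z$ zeros. If $x\in\mathcal A$, we have an unbalanced row or an alarmed child. Otherwise $x=\pi(x)$ or $x\in\mathcal Z$, so that the first row or the first child's tag begins with $z$ zeros. In each case we have found a witness or can descend.
\end{proof}

A segment is \emph{quiet} if its root tag is nonzero. All rows of a quiet segment are balanced, so the two rules agree on it. Given a quiet segment, we can therefore answer $\op{choice}(j)$ in constant time by following upward one of its elements in the pure leaf $j$.

\subsection{The Elastic Representation}

In an \emph{elastic} block the network uses the elastic rule. The block has a store, whose bookkeeping is kept in the header's memory. The header positions themselves are represented \emph{explicitly}. This means that each has a record with its color, and that the records of each color form a doubly linked list.

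\paragraph{Rows.}
In order to address the elements of a leaf by their index, we add $O(1)$ levels below level $h+1$. These have no digits. Each of them concatenates up to $s$ consecutive rows of a leaf, as its pieces, until the leaf is a single row. Nominal lengths add up accordingly.

A row is \emph{irregular} if one of its pieces does not have nominal length. For each irregular row, a record of $O(g\sigma)$ bits lists the piece lengths. Some rows that begin with $z$ zero bits and have nominal length are \emph{pinned} when the block becomes elastic. A row loses its pin when it is edited.

A row on a level $i\le h$ is \emph{absent} if it is irregular, unbalanced or pinned, and \emph{present} otherwise. The slots of each level, still recoded by Lemma~\ref{lem:tags}, serve as the cells of an instance of Lemma~\ref{lem:vacant}. It holds the present rows, and the absent rows are its vacant indices. An absent row is stored with Lemma~\ref{lem:string}, and its chunks are compressed with Lemma~\ref{lem:code}. The single chunk of a pinned row is instead stored without its $z$ leading zeros if that is shorter.

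With rank, select and the digit counts of a row, we can translate between an index in the row and an index in one of its outgoing pieces. The recorded or nominal piece lengths translate between the latter and an index in the destination. So elements can be followed in constant time.

\paragraph{Indexes.}
Let $Y=\Lambda/(cs^8)$. We keep two kinds of flags in the header.
\begin{itemize}
\item A leaf with stars becomes \emph{long} when its length reaches $2Y$, and stays long until its length drops below $Y$.
\item A color becomes \emph{rare} when the length of its pure leaf drops to $\nu/4$, and stays rare until that length exceeds $\nu/2$.
\end{itemize}
When the block becomes elastic, the flags are set according to the midpoints $3Y/2$ and $3\nu/8$.

A leaf with $k\ge1$ stars has an \emph{index} exactly if it is long or compatible with a rare color. The index is an ordinary wavelet tree on the $k$ digits hidden by the stars. Its root is the string of the first hidden digits of the leaf's elements, and its child $b$ treats the elements with first hidden digit $b$ in the same way. The strings are stored uncompressed with Lemma~\ref{lem:string}. For a leaf of length $\ell$, the index takes
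\begin{equation}
\label{eq:index}
(k\sigma+o(1))\ell+O(cs^2\sigma)
\end{equation}
bits. With rank and select, it mirrors an edit of the leaf and finds an element with given hidden digits in constant time. The hidden digits of an element are obtained by following it upward.

To execute $\op{choice}(j)$, try the explicit list of $j$ and then the pure leaf $j$. If that leaf is empty, $j$ is rare, and we can query the indexes of all compatible leaves.

An update builds or discards an index only for a leaf of length at most $2Y+O(1)$, which takes $O(Y)$ time. This happens $O(1)$ times per change of a flag, and every change of a given flag is preceded by $\Omega(Y)$ edits of its leaf. So the indexes cost constant amortized time per update.

\paragraph{Pages.}
The free parts of the slots of a level (Lemma~\ref{lem:vacant}(b)), taken in order, form an \emph{arena}. It grows and shrinks at one end, in steps of $\Theta(R)$ bits. Each of the $h$ arenas is cut into \emph{frames} of $P$ bits, which hold the pages of the store. A frame is opened once the arena extends $P$ bits beyond it, and closed just before the arena shrinks into it. The unused open frames are kept in a doubly linked list in the header. The page in a closing frame is copied to an unused open frame. This takes $O(P/R)$ time, which is charged to the $\Omega(P/R)$ shrinking steps since the frame was opened. Fewer than $2P$ bits of each arena lie outside of open frames.

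\subsection{The Space Requirements}

Let $D_i$ be the total deviation on level $i$, with $D_i=0$ for $i>h$, and let $D=\sum_iD_i$. If there are $U_0$ pinned rows, the \emph{potential} of the elastic block is
\[
\Phi=D+U_0 .
\]
It is $O(\Lambda)$, and a color change alters it by $O(1)$.

Let $V_i$ be the sum, over all pieces entering level $i$, of the absolute difference between actual and nominal length. For the class pieces of a row $X$, these differences add up to $\dev(X)$. For its star piece, the difference is therefore at most $\dev(X)+\bigl||X|-L_i\bigr|$. Hence
\begin{equation}
\label{eq:V}
V_1=0,\qquad V_{i+1}\le V_i+2D_i .
\end{equation}
In particular, the leaf lengths differ from their nominal values by $O(D)$ in total, and the rows account for $O(\Phi)$ records.

\begin{lemma}
\label{lem:space}
If $\Phi=\Omega(M)$, the store fits in the open frames with at least $W^9$ bits to spare, and the header needs only $O(W^7)$ bits.
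\end{lemma}

\begin{proof}
Summing over all chunks $Z$ of absent rows, put
\[
\Gamma_1=\sum_Z\frac{a_0\Delta(Z)^2}{L\sigma},\qquad
\Gamma_2=\sum_Z\wt(Z),\qquad
\Gamma=\max\{\Gamma_1,\Gamma_2,zU_0\}.
\]
Every level has $\Lambda$ elements, and present rows have nominal length. So the uncompressed chunks would exactly fill as many slots as there are vacant indices. Compression saves at least $\Gamma$ bits, apart from an overhead of $O(s\sigma)$ bits per chunk. We show that $\Gamma=\omega(W^9)$ and that all other needs add up to at most $\Gamma/5+o(\Gamma)$ bits.

\smallskip\noindent\emph{Overhead of the rows.}
Let $U_1$ be the number of chunks of spread at least $H/(2s)$. Then $\Gamma_1=\Omega(U_1g^3/(s^2\sigma))$, so that $\Gamma\ge zU_1$. Consider an absent row $X$ on level $i$ with $u$ such chunks, and let $v=\bigl||X|-L_i\bigr|$. Since $X$ has at most $1+v/L$ chunks, every digit $b$ satisfies
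\[
\bigl|n_b(X)-|X|/t\bigr|\le(1+v/L)\frac{H}{2s}+3Lu\le d/2+v/t+3Lu .
\]
As $|X|/t$ differs from $q+d$ by $v/t$, we obtain
\[
\psi(X):=\sum_b\bigl(|n_b(X)-q-d|-d/2\bigr)^+\le2v+3Lsu .
\]
Now $\dev(X)\le\psi(X)$, and present rows are balanced. Hence $D_i\le2V_i+3LsU_1$. Together with \eqref{eq:V}, this shows by induction that $D$, all $V_i$, and the sum of $\psi$ over the absent rows are $O(LsU_1)$.

An unbalanced row has $\psi(X)>d/2\ge H/(2s)$, so there are $O(gs^2U_1)$ unbalanced rows. Each of them sends at most $s+1$ pieces whose length is not nominal. Any other row sends at most one such piece, and only if it is irregular. The total number of irregular rows, absent rows and chunks is therefore $O(gs^3U_1+U_0)$. Each of these causes $O(g\sigma)$ bits of overhead. This covers the piece lengths, the code, the trees, the trie, and the bits of a slot that Lemma~\ref{lem:vacant} does not release. The total is
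\[
O(g^2s^3\sigma U_1+g\sigma U_0)=o(z(U_1+U_0))=o(\Gamma).
\]
Moreover, $\Phi=O(LsU_1+U_0)=O(Ls\Gamma/z)$, so that $\Gamma=\omega(M/L)=\omega(W^9)$.

\smallskip\noindent\emph{Indexes of leaves of length at least $Y$.}
Consider a row $X$ of length $m$ on a level $i\le h$. Its class piece $b$ has some length $y_b\le n_b=n_b(X)$, and $q\ge L_i/(2t)$. Hence
\[
G_{4i}(y_b,q)\le G_3(n_b,m/t)+n_b\bigl(\log(m/L_i)-4(i-1)\bigr)^+ .
\]
The right-hand sides sum to $\wt(X)+G_{4(i-1)}(m,L_i)$. The star piece has a length $y\le2H$, so $G_{4i}(y,H)=0$. Present rows have weight 0, and the weight of an absent row is at most that of its chunks together. By subadditivity and induction over the levels,
\[
\sum_{\text{leaves}}G_{4h}(\ell,\nu)\le\Gamma_2 ,
\]
where $\ell$ and $\nu$ are the actual and nominal length of a leaf. If the leaf has $k\ge1$ stars and $\ell\ge Y$, then \eqref{eq:nominal} gives
\[
\log(\ell/\nu)\ge k(15\sigma-1)-8\sigma\ge6k\sigma+4h .
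\]
So the first terms of \eqref{eq:index} sum to at most $\Gamma_2/5$ over these leaves.

\smallskip\noindent\emph{Indexes of shorter leaves.}
Each of these leaves is compatible with a rare color. If there are $\rho$ rare colors, their first terms in \eqref{eq:index} therefore sum to $O(\rho Y\sigma)$.

To bound $\rho$, take $\varepsilon=1/(16h)$ and $a_i=1-2\varepsilon(i-1)$ for $i\ge1$. The \emph{shortfall} of a row on level $i$, or of a piece entering it, is the amount by which its length falls below $a_i$ times its nominal length. Let $U_2$ be the number of chunks of spread at least $\varepsilon L/(4s)$, so that $\Gamma_1=\Omega(U_2L/(s^2\sigma))$. An absent row on level $i$ with length $m$, shortfall $x$ and $u$ such chunks has at most $1+m/L$ chunks in all. For every $b$, it thus satisfies
\[
n_b\ge\frac{(1-\varepsilon)m-\varepsilon L_i}{t}-3Lu\ge a_{i+1}q-\frac xt-3Lu .
\]
Its class piece $b$ has length at least $\min\{q,n_b\}$, so its class pieces have a total shortfall of at most $x+3Lsu$. Those of a present row have none. Shortfall is subadditive and vanishes on level 1. It follows that the rows of the pure leaves on level $h+1$ have a total shortfall of at most $3LsU_2$.

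Since $a_{h+1}=7/8$, each rare color contributes at least $3\nu/8=\Omega(\Lambda/c)$ to this total. Hence $\rho\Lambda/c=O(s^3\sigma\Gamma_1)$, and $\rho Y\sigma=O(\sigma^2\Gamma_1/s^5)=o(\Gamma)$.

\smallskip\noindent\emph{Fixed costs.}
There are $O(\Lambda f/P)=O(W^6\sigma)$ frames. The waste in pages and arenas, the bookkeeping and flags, and the second terms of \eqref{eq:index} for all $O(c)$ leaves come to $O(W^7)$ bits. The explicit positions take $O(W^8s\sigma)=O(W^9)$ bits of the store. All of this is $o(\Gamma)$.
\end{proof}

The spare room also covers the intermediate states of an update. We first carry out its $O(1)$ edits, then discard indexes, and finally build new ones.

\subsection{Changing the Representation}
\label{subsec:change}

During a change of representation, the store is kept in transient memory. Moving it there or back takes $O(M)$ time plus constant time per record.

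\begin{lemma}
\label{lem:convert}
There is a threshold $\theta=\Theta(M)$ with the following properties.
\begin{itemize}
\item[(a)] A rigid block without a quiet segment can be made elastic in $O(\Phi)$ time, where $\Phi$ is the resulting potential, and then $\Phi\ge2\theta$.
\item[(b)] An elastic block with $\Phi<\theta$ can be made rigid in $O(M)$ time.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D_i'$ and $D'$ be the deviations of the rigid network, and $D_i$ and $D$ those of the elastic network for the same colors. By Lemma~\ref{lem:rules}(b) and (c), level $i$ of one network arises from level $i$ of the other through $O(\sum_{k<i}D'_k)$ edits. An edit changes the deviation of its row by at most 1. So $|D_i-D'_i|=O(\sum_{k<i}D_k')$, and induction gives $D=\Theta(D')$.

(a) List all alarmed vertices of the tag trees, and let $F\ge M$ be their number. Copy the teams that contain unbalanced rows. Find a witness for each alarmed vertex, and pin the balanced witnesses. The trees have constant depth, so there are $\Omega(F)$ distinct witnesses, at most $D'$ of which are unbalanced.

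For $i=h,h-1,\ldots,1$, switch level $i$ to the elastic rule as follows. Its rows are still unchanged, and the levels below it are already elastic. Make its unbalanced rows absent. For each copied team on the level, local functions identify the elements whose destination changes. Read their remaining digits, delete them from their old places on level $i+1$, insert them at their new places, and record the piece lengths that are not nominal. By Lemma~\ref{lem:rules}(c), this takes $O(D_i')$ edits, so only $O(D')$ pins are lost altogether. Hence $F+D'=O(\Phi)$, which allows us to choose $\theta$.

Finally make the header positions explicit and set the flags, in $O(M)$ time, and build the indexes. By \eqref{eq:nominal}, a long leaf exceeds its nominal length by at least half of its own length. The leaf of a rare color falls short of its nominal length by at least $Y$. So the indexed leaves have total length $O(D)$.

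(b) The leaf lengths differ from their nominal values by $O(M)$, and $Y\ge ML_1/s^8=\omega(M)$. So there are no indexes, and the store has $O(M)$ records. For $i=1,\ldots,h$, the rows on level $i$ now have nominal length. Write the absent ones back to their slots, after which whole teams can be read in constant time. Then reverse the moves of part (a) for the teams with an unbalanced row. Finally restore the header. The time is $O(M+D')=O(M)$.
\end{proof}

To allow a fast initialization, a block starts out in a third representation, in which it is called \emph{young}. A young block represents explicitly all positions that have ever been written to. Its store takes pages directly from the memory of the body. To answer $\op{choice}(0)$, the block keeps the offset of the first position never written to, which can be advanced in constant amortized time. All-zero memory represents a young block to which nothing has been written.

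A young block \emph{matures} after $\Lambda/g$ updates. Until then its store has needed $O(s\sigma\Lambda/g+W^7)=o(\Lambda)$ bits. At that point we build the elastic representation of a block with all colors 0. It has $O(\Lambda/L)$ rows and chunks, which can be produced level by level in $O(g)$ time each. Every row sends at most $2H$ elements to its star row, so the indexes have $O(\Lambda/g)$ elements. We then enter the recorded colors through ordinary updates. The total time is $O(\Lambda/g)$, which the preceding updates pay for.

An all-zero row on level 1 has deviation at least $L_1/4$. So a block that has just matured has potential $\Omega(\Lambda)$.

\section{A Choice Dictionary for Large Universes}
\label{sec:main}

\begin{theorem}
\label{thm:main}
For every constant $\gamma$ there are a constant $\kappa$ and a deterministic externally sized choice dictionary with the following properties. Given $n$ and $c=2^f$ with $c\le w^\gamma$ and $n\ge w^\kappa$, it can be initialized in constant time and subsequently occupies $nf+1$ bits. It executes \op{color} and \op{choice} in constant worst-case time and \op{setcolor} in constant amortized time. Its transient space is $w^{O(1)}$ bits.
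\end{theorem}

\subsection{The Storage Scheme}

Choose $\kappa$ so large that $n\ge W^8+M\Lambda_0$. Since $w\ge\kappa\log w$, a large $\kappa$ also makes $w$ as large as we need. Cut the universe into blocks with $W^8$ header positions and $M$ segments. The last block takes the positions left over, as far as possible in whole segments and otherwise in its header. The blocks own exactly $nf$ bits.

If there are rigid blocks, one of them is \emph{current}. If all blocks are rigid, the first block is current. We maintain the invariant that the current block has a quiet segment. Three further instances of Lemma~\ref{lem:vacant} are used.

\begin{enumerate}
\item The instance $I_1$ has the whole memory as its cells, each of $8w$ bits, and treats the value zero as vacant. Fewer than $8w$ bits are left over and stored directly. All other structures live in the memory simulated by $I_1$, which can be cleared in constant time by Lemma~\ref{lem:vacant}(a).
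\item The instance $I_2$ has one cell of $8w$ bits in each header, and its occupied indices are the rigid blocks. A rigid block accesses these bits of its header through $I_2$, and the other blocks do not use them.
\item The instance $I_3$ has the root tags of the current block as its cells, and treats zero as vacant. It finds a quiet segment in constant time.
\end{enumerate}

Let $\mu_k$ be the counter of $I_k$, with $\mu_3=0$ if there is no current block. If $\mu_k>0$, it is kept in the free part of the first cell of $I_k$. For the time being, three extra bits $e_1,e_2,e_3$ indicate which counters are positive.

For each color $j$, the nonrigid blocks in which $j$ occurs form a doubly linked list. Their headers have ample room for the $O(cw)$ bits of links and for a bit that tells young from elastic. The $c$ list heads are kept in the header of one nonrigid block, the \emph{host}. If $\mu_2>0$, the numbers of the host and of the current block are stored next to $\mu_2$. The links for color 0 are stored as their exclusive or with the numbers of the neighboring blocks, so that all-zero memory chains all blocks in order.

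The initialization clears the simulated memory, declares all indices of $I_2$ vacant, and makes the first block the host and the head of the list for color 0. This takes constant time.

\subsection{The Operations}

A call of \op{color} is passed to the relevant block. A call of $\op{choice}(j)$ is answered from a quiet segment of the current block, if there is a current block. Otherwise it is passed to the first block in the list for $j$, and returns 0 if that list is empty. Both operations take constant worst-case time.

A call of \op{setcolor} is passed to the relevant block. If the block is not rigid, its membership in the lists for the old and the new color is corrected with two calls of its own \op{choice}. The block matures if that is due, and it is made rigid if it is elastic with $\Phi<\theta$. In the latter case we change the host or the current block if the rules above require it. Finally, as long as there is a current block without a quiet segment, that block is made elastic and $I_2$ is asked for a new current block. An elastic block thus always has $\Phi\ge\theta-O(1)$, as required by Lemma~\ref{lem:space}.

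Setting up or dismantling $I_3$, updating all $c$ lists and moving the list heads take $O(M)$ time. They happen $O(1)$ times per conversion, so it remains to pay for the conversions of Lemma~\ref{lem:convert}.

Consider one block. Its potential is $\Omega(\Lambda)$ when it matures, so it receives $\Omega(\Lambda)$ updates before it first becomes rigid. These pay for that conversion. They also pay for the block's last conversion to the elastic representation, if any, which costs $O(\Lambda)$. Every other conversion to the elastic representation produces some potential $\Phi\ge2\theta$ and is followed by $\Omega(\Phi)$ updates of the block before it becomes rigid again. These updates pay for both conversions. Hence \op{setcolor} takes constant amortized time.

\subsection{Reducing the Redundancy to One Bit}

Instead of $e_1,e_2,e_3$, we store only their disjunction $e$. Lay out the first block so that the first $8w$ bits of the memory do not belong to a cell of $I_2$ or $I_3$. If $e=1$, the triple $(e_1,e_2,e_3)$ is written to three fixed bits of the physical memory that lie in the free part of the first cell of $I_1$ whenever $e_1=1$.

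If $e=1$ but $e_1=0$, the proper contents of these three bits must be saved. In this case the simulated and the physical memory coincide. We save the bits in the free part of the first cell of $I_2$ if $e_2=1$. Otherwise $e_3=1$ and the first block is current, and we use the first cell of $I_3$. In both cases the place is determined by the triple. Every operation undoes this arrangement when it starts and reestablishes it when it ends. This completes the proof of Theorem~\ref{thm:main}.

\section{A Lower Bound}
\label{sec:lower}

The notation of this section is independent of that used so far. We consider an arbitrary integer $c$ with $2\le c\le n\le2^w$ and work in the cell-probe model, where only accesses to the $w$-bit cells of the data structure are counted. Transient memory and random bits are free, but the answers must always be correct. A choice dictionary has \emph{amortized cost} $t\ge1$ if, for every client, the expected number of probes is at most $t$ times the sum of $n$ and the expected number of operations. The client may use the results of earlier operations.

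\begin{theorem}
\label{thm:lower}
There is an absolute constant $C$ such that every $c$-color choice dictionary with amortized cost $t$ and $\log c\ge Ct\log w$ has redundancy at least
\[
2^{-Ct}\,\frac{n(\log c)^2}{w}-Cw .
\]
\end{theorem}

Golynski~\cite{Gol09} proved a bound of this shape for static strings with access and select, by deleting cells that few queries depend on. Our first encoding below follows his approach. With \op{choice}, however, the occurrences of a color can only be obtained through one long sequence of dependent operations, which a single deleted cell can disrupt. The second encoding deals with this.

\begin{proof}
Let the memory have $S$ cells, where $Sw=n\log c+r$. Rounding up to whole cells adds less than $w$ to the redundancy. Put $B=w/\log c\ge1$. We may assume that $S\le2n/B$, since otherwise $r\ge n\log c$. The hypothesis implies that $t\le w$.

\smallskip\noindent\emph{A static problem.}
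Define $n+c$ \emph{tasks}. The task $A_i$ calls $\op{color}(i)$. The task $E_j$ repeatedly calls $\op{choice}(j)$ and gives the result the color $(j+1)\bmod c$, until no position of color $j$ is left, and then restores the colors.

Consider a client that enters a uniformly random coloring $x$ and then plays $n$ rounds, in each of which it runs a uniformly random task. A round comprises $(4n+c)/(n+c)\le4$ operations in expectation. So the expected number of probes is at most $6tn$ in all, and at most $6t$ in some round. Fix the earlier tasks and all random bits of the dictionary so that this last bound still holds on average over $x$ and the task.

Each $x$ now determines a memory content $y$ at the start of that round. The tasks are deterministic procedures that only read $y$, if we let them keep their changes in transient memory. In particular, $y$ determines $x$. With $\tau=24t$, Markov's inequality yields a set $\mathcal X$ of at least $c^n/2$ colorings for which all $n+c$ tasks, each started from $y$, together read at most $\tau n$ cells.

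Let $a_i$ be the number of cells read by $A_i$. Since $\sum_{k\ge1}\min\{2^k,a^22^{-k}\}\le4a$ for all $a\ge0$, every $x\in\mathcal X$ has a $k\le K=\lceil256\tau\rceil$ such that $p=2^{-k}$ satisfies
\begin{equation}
\label{eq:two}
\sum_i\min\{1,a_i^2p^2\}\le pn/64 .
\end{equation}
Shrink $\mathcal X$ by a factor of at most $K$ so that $p$ is the same for all its members. Then $\log|\mathcal X|\ge Sw-r'$, where $r'=r+\log(2K)$.

\smallskip\noindent\emph{Surprises.}
Independently draw a uniformly random $x\in\mathcal X$, a set $D$ that contains each cell with probability $p$, and a random order of the colors. We encode $x$ for a decoder that knows $D$ and the order. The expected length of any such prefix code is at least $Sw-r'$.

The following notions depend only on $D$ and on $y$ outside of $D$. For $u\in D$, let $Q(u)$ be the set of positions $i$ for which $u$ is the first cell of $D$ read by $A_i$. Call $u$ \emph{crowded} if $|Q(u)|>m=\lceil64\tau B\rceil$. For a possible content $v$ of $u$, let $\Col(u,v)$ be the set of answers given by those $A_i$ with $i\in Q(u)$ that, on finding $v$ in $u$, stop without reading another cell of $D$. Put
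\[
\beta=2^{-18}\tau^{-2},\qquad\vartheta=\beta c^{-1/(8\tau)} .
\]
A color is \emph{likely} at $u$ if it lies in $\Col(u,v)$ for more than $\vartheta2^w$ values $v$. At an uncrowded cell, at most $m/\vartheta$ colors are likely.

A \emph{surprise} is a pair $(u,j)$ such that $u\in D$ is uncrowded and $j\in\Col(u,y_u)$ is not likely at $u$. Let $N$ be the expected number of surprises.

\smallskip\noindent\emph{The case $N\le pn/8$.}
Write down the cells outside of $D$, which takes $(1-p)Sw$ bits in expectation. The expectation of $\sum_u|Q(u)|$ is at most $p\tau n$. So writing down the crowded cells takes at most $wp\tau n/m\le pn(\log c)/64$ bits in expectation.

Now go through the positions $i$ in the sets $Q(u)$, and spend two bits on each to distinguish the following cases. If $A_i$ reads a second cell of $D$, give $x_i$ in binary. By \eqref{eq:two}, this happens at most $pn/64$ times in expectation. Otherwise nothing is needed if $u$ is crowded. If $u$ is uncrowded, give the number of $x_i$ among the likely colors, or else point to an earlier position in $Q(u)$ of the same color, or else give $x_i$ in binary. The last alternative occurs at most once per surprise.

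Apart from the colors given in binary, a position costs at most $3+\log(m/\vartheta)$ bits. For $C$ large enough,
\[
\tau\bigl(3+\log(m/\vartheta)\bigr)=O(t\log w)+(\log c)/8\le(\log c)/4 .
\]
A color in binary takes at most $2\log c$ bits, so the expected length of the code is at most
\[
(1-p)Sw+\Bigl(\frac1{64}+\frac14+\frac1{32}+\frac14\Bigr)pn\log c\le Sw-\frac{pn\log c}4 .
\]
Hence $r'\ge pn(\log c)/4$.

\smallskip\noindent\emph{The case $N>pn/8$.}
Let $F_j$ run $E_j$ and then, again on $y$, the task $A_i$ for every position $i$ found. Let $J(u)$ be the set of colors $j$ for which $F_j$ reads the cell $u$. These sets depend only on $x$, and $\sum_u|J(u)|\le\tau n$. Every surprise $(u,j)$ has $j\in J(u)$. Call $u$ a \emph{hit} if it forms a surprise with the first color of $J(u)$ in the random order.

At most $n/(16m)$ cells have $|J(u)|>16\tau m$, and a cell takes part in at most $m$ surprises. So these cells account for at most $pn/16$ surprises in expectation. Every other surprise $(u,j)$ has $j$ first in $J(u)$ with probability at least $1/(16\tau m)$. Since $m\le128\tau B$ and $S\le2n/B$, the expected number of hits is at least
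\[
\frac{pn}{256\tau m}\ge4\beta pS .
\]

Generate a random memory content as follows. Fill the cells outside of $D$ uniformly at random, and run the procedures $F_j$ in the chosen order. When some $F_j$ reads a cell $u\in D$ that is not yet filled, fill it uniformly at random, with one exception. If $j$ is not likely at $u$ and the set $\{v\mid j\in\Col(u,v)\}$ is nonempty, then with probability $\beta$ draw uniformly from that set instead. Finally fill the remaining cells uniformly at random. A run that does not terminate produces nothing.

Consider the probability $\Pi$ that this process produces the true content $y$. A cell outside of $D$ contributes a factor of $2^{-w}$, and a cell in $D$ contributes at least $(1-\beta)2^{-w}$. A hit contributes at least $(\beta/\vartheta)2^{-w}=c^{1/(8\tau)}2^{-w}$. By Gibbs' inequality, the expectation of $-\log\Pi$ is at least $\log|\mathcal X|$. As $\log(1-\beta)\ge-2\beta$ and $\log c\ge8\tau$, we conclude that
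\[
r'\ge4\beta pS\,\frac{\log c}{8\tau}-2\beta pS\ge\frac{\beta pS\log c}{4\tau}\ge\frac{\beta p}{4\tau}\cdot\frac{n(\log c)^2}{w}.
\]

In both cases the theorem follows, because $p\ge2^{-K}$, $\log c\le w$ and $\log(2K)=O(w)$.
\end{proof}

\begin{corollary}
Let $w=n^{o(1)}$ and $c\le n$.
\begin{itemize}
\item[(a)] Let $c$ be a power of 2 and $1\le r\le n/w$. A $c$-color choice dictionary with redundancy at most $r$ and constant amortized operation times exists if and only if $c=w^{O(1)}$.
\item[(b)] For every fixed $\epsilon>0$, a $c$-color choice dictionary with redundancy at most $n^{1-\epsilon}$ has amortized cost $\Omega(\log c/\log w)$.
\end{itemize}
\end{corollary}

\begin{proof}
The existence claim is Theorem~\ref{thm:main}. Suppose that $\log c\ge Ct\log w$. If $t$ is constant, the bound of Theorem~\ref{thm:lower} is $\omega(n/w)$. In general, $2^{Ct}\le c^{1/\log w}=n^{o(1)}$, so that the bound is $n^{1-o(1)}$. Under the assumptions of either part, we must therefore have $\log c<Ct\log w$ for large $n$.
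\end{proof}

\end{document}
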